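\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\must}{\mu_{\mathrm{st}}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diam}{diam}
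\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cuplength}{cuplength}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{The Arnold conjectures for Hamiltonian delay equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Delay equations, Hamiltonian systems, Arnold conjecture}

\begin{abstract}
We prove the homological Arnold conjecture over the integers for Hamiltonian delay equations on all closed symplectic manifolds. The delays may be discrete or distributed and, below an explicit threshold, may depend on the solution. On symplectically aspherical manifolds the minimal number of periodic orbits is exactly $\dim M+1$. If also $c_1$ vanishes on spheres, the minimum in the non-degenerate case is exactly the stable Morse number. For delays given by an integral over the loop our threshold is sharp: just above it there are equations without any $1$-periodic orbit.
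\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\noindent{\bf Hamiltonian delay equations.}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n\geq 2$, and let $S^1=\RR/\ZZ$. The contractible $1$-periodic orbits of a function $H\colon S^1\times M\to\RR$ are the critical points of the possibly multivalued functional
\begin{equation}\label{e:action}
\cA_{\cH}(v)=-\int_{\mathbb D}\overline v^*\omega-\cH(v),
\end{equation}
where $\overline v$ is a disk bounded by the loop $v$ and $\cH(v)=\int_0^1H(t,v(t))\,dt$. If $\cH$ instead couples the values of $v$ at different times, the critical points of \eqref{e:action} solve a delay equation. Following Albers, Frauenfelder and Schlenk \cite{AFS20}, we call it a Hamiltonian delay equation. In \cite{AFS19} these authors raised the following problem.

\begin{question}\label{q}
Do the lower bounds of the Arnold conjectures persist for Hamiltonian delay equations?
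\end{question}

Assuming $[\omega]|_{\pi_2(M)}=0$, they found $\cuplength(M)+1$ orbits, and $\dim H_*(M;\ZZ_2)$ orbits in the non-degenerate case, for those equations that their iterated graph construction turns into a Lagrangian intersection problem.

\head{Three classes of equations.}
Choose an $\omega$-compatible almost complex structure $J$ and embed $M$ isometrically into some $\RR^d$. We define $\cH$ on loops in $\RR^d$; the equation only sees its restriction to loops in $M$. Our results hold for all {\it delay Hamiltonians} in the sense of Definition~\ref{d:delay}. These include the following functionals.

\begin{itemize}
\item[(A)] {\it Functionals of lower order:} the $L^2$-gradient of $\cH$ is a $C^1$-map from $C^0(S^1,\RR^d)$ to $L^2(S^1,\RR^d)$ and is bounded in $L^\infty$.
\end{itemize}
This class contains all equations of \cite{AFS19}, as well as equations with arbitrary constant or distributed delays. It involves no smallness assumption. In the other two classes the delay depends on the solution. Here
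\begin{equation}\label{e:sd}
\cH(v)=\int_0^1H\bigl(t,v(t),v(t-\tau)\bigr)\,dt ,
\end{equation}
the functions $H$ and $\theta$ are smooth with all derivatives bounded, and $\nabla_1,\nabla_2$ refer to the two space variables of $H$.
\begin{itemize}
\item[(B)] {\it Loop-dependent delay:} $\tau=\int_0^1\theta(s,v(s))\,ds$, where $\|\nabla_2H\|_\infty\|\nabla\theta\|_\infty<1$.
\item[(C)] {\it State-dependent delay:} $\tau=\theta(v(t))$, where $\|\nabla_iH\|_\infty\|\nabla\theta\|_\infty\leq\frac19$ for $i=1,2$.
\end{itemize}
As usual, $\cH$ is non-degenerate if the linearized equation along each contractible $1$-periodic orbit has no non-zero $1$-periodic solution, see Definition~\ref{d:nondeg}.

We need two invariants. Let $c_1(\pi_2(M))=N\ZZ$ with $N\geq0$. For $i\in\ZZ/2N$ let $t_i$ be the minimal number of generators of the torsion subgroup of $\bigoplus_{j\equiv i}H_j(M;\ZZ)$, and set
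$$
\fb(M)=\dim H_*(M;\QQ)+2\sum_{i\in\ZZ/2N}t_i .
$$
Then $\fb(M)\geq\dim H_*(M;\mathbb F)$ for every field $\mathbb F$. The stable Morse number $\must(M)$ is the minimal number of critical points of a Morse function $\Phi\colon M\times\RR^l\to\RR$, $l\geq0$, such that $d\Phi-dQ$ is bounded for a non-degenerate quadratic form $Q$ on $\RR^l$.

\begin{theorem}\label{t:main}
Let $\cH$ be a delay Hamiltonian on a closed connected symplectic manifold $(M,\omega)$, for instance one of type {\rm(A)}, {\rm(B)} or {\rm(C)}. Then $\cH$ has a contractible $1$-periodic orbit. The number of such orbits is
\begin{itemize}
\item[(i)] at least $\dim M+1$ if $[\omega]$ vanishes on $\pi_2(M)$;
\item[(ii)] at least $\fb(M)$ if $\cH$ is non-degenerate;
\item[(iii)] at least $\must(M)$ if $\cH$ is non-degenerate and $[\omega]$ and $c_1$ vanish on $\pi_2(M)$.
\end{itemize}
\end{theorem}

The bounds in (i) and (iii) and the constant $1$ in (B) are optimal on every manifold to which they apply.

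\begin{theorem}\label{t:sharp}
Let $(M,\omega)$ be any closed connected symplectic manifold.
\begin{itemize}
\item[(i)] There is a delay Hamiltonian of type {\rm(A)} with exactly $\dim M+1$ orbits of period $1$, and a non-degenerate one with exactly $\must(M)$ such orbits.
\item[(ii)] For every $\eps>0$ there are $H$ and $\theta>0$ with $\|\nabla_2H\|_\infty\|\nabla\theta\|_\infty<1+\eps$ such that the delay equation of \eqref{e:sd} with $\tau=\int_0^1\theta(s,v(s))\,ds$ has no $1$-periodic solution.
\end{itemize}
\end{theorem}

The other two assertions of Theorem~\ref{t:main} cannot be improved for all manifolds at once, even without delay. Jiao and Yuan \cite{JY26} constructed Hamiltonian diffeomorphisms with a single fixed point, and \cite{OAI26} gives a non-degenerate example with exactly $\fb(M)<\must(M)$ fixed points. We do not determine the minimum on each individual manifold outside the ranges of (i) and (iii), and we do not claim that the constant $\frac19$ is optimal.

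\head{Comparison with previous results.}
For the first step of the graph construction, whose solutions are Hamiltonian chords of the diagonal in $M\times M$, much was known. In this case (i) is in \cite[\S 7]{AFS19} and (iii) follows from the work of Dimitroglou Rizell and Golovko \cite{DG16}. The Betti number bound on all closed symplectic manifolds follows from \cite{FOOO17} over $\QQ$, and from the recent proof of the Arnold--Givental conjecture \cite{BSWX26} over $\ZZ_2$. For the higher steps, the rational bound without asphericity was stated as an expectation in \cite[\S 7]{AFS19}. It is a special case of (ii).

Beyond the graph construction, the best result we know is \cite{AFS20}. It uses a non-local Floer homology to obtain the bound $\dim H_*(M;\ZZ_2)$ for non-degenerate equations on aspherical manifolds whose delays do not depend on the loop. That paper asks whether there is a Floer homology for delays that do depend on the loop. By Theorem~\ref{t:main} the expected bounds hold below a threshold. By Theorem~\ref{t:sharp}\,(ii), in general no complex generated by the periodic orbits can compute $H_*(M)$.

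We do not construct a non-local Floer homology. We first approximate $\cH$ by a function of finitely many Fourier coefficients of the loop. Lagrange multipliers and averaging then convert the delay equation into an ordinary Hamiltonian system on $M\times\Sigma_g\times\dots\times\Sigma_g$, where $\Sigma_g$ is the surface of genus $g$. This creates unwanted orbits, but their proportion tends to zero as $g\to\infty$. Hence (ii) follows from the integral Arnold conjecture without delay, proved by Bai and Xu \cite{BX22}. The proof of (iii) adapts the arguments for the undelayed case in \cite{DG16,PB21} to an action window. The proof of (i) builds on Hofer's method \cite{Ho88} and on the category estimate of Rudyak and Oprea \cite{RO99}.

\medskip
Section~\ref{s:approx} contains the definitions and the approximation, and Section~\ref{s:product} the reduction to ordinary Hamiltonian systems. In Section~\ref{s:examples} we treat the classes (A), (B), (C). The two theorems are proved in Sections~\ref{s:proof} and~\ref{s:sharp}.

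\section{The action functional and its approximation}\label{s:approx}

We write $\langle\cdot,\cdot\rangle$ for the $L^2$-product of loops in $\RR^d$, a dot for the Euclidean product, and $\wto$ for weak convergence. For $x\in M$ let $\Pi(x)$ be the orthogonal projection to $T_xM$ and set $A(x)=-J(x)\Pi(x)$. Then $|A(x)|\leq1$, and $X_H=A\nabla H$ satisfies $\omega(X_H,\cdot)=dH$. We extend $A$ smoothly to $\RR^d$. Let $\cB_R$ be the set of Lipschitz loops $v$ in $\RR^d$ with $\|\dot v\|_\infty\leq R$.

\begin{definition}\label{d:delay}
A {\it delay Hamiltonian} is a function $\cH\colon\cB_R\to\RR$, for some $R>0$, which has a gradient $G\colon\cB_R\to L^\infty(S^1,\RR^d)$ in the sense that
\begin{equation}\label{e:grad}
\cH(w)-\cH(v)=\int_0^1\bigl\langle G(v+\lambda(w-v)),w-v\bigr\rangle\,d\lambda ,
\end{equation}
and for which the following holds with some $\kappa\in[0,1)$.
\begin{itemize}
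\item[(D1)] $L:=\sup_{v}\|G(v)\|_\infty<R$.
\item[(D2)] If $v_k\to v$ uniformly in $\cB_R$, then
$$\limsup\|G(v_k)-G(v)\|_2\leq\kappa\,\limsup\|\dot v_k-\dot v\|_2 .$$
\end{itemize}
\end{definition}

The critical point equation of \eqref{e:action} is
\begin{equation}\label{e:dde}
\dot v=A(v)\,G(v).
\end{equation}
We denote by $Z(\cH)$ the set of contractible loops $v\in\cB_R$ in $M$ that solve \eqref{e:dde} almost everywhere. To speak of non-degeneracy we must be able to linearize \eqref{e:dde}. If the delay depends on the solution, this costs one derivative, which is the reason for the parameter $m$ below.

\begin{definition}\label{d:nondeg}
A delay Hamiltonian is {\it linearizable} if for $m=1$ or $m=2$ there are operators $DG(v)\colon W^{1,2}\to L^2$, $v\in\cB_R\cap W^{m,2}$, such that
\begin{itemize}
\item[(L1)] $G(w)-G(v)=\int_0^1DG(v+\lambda(w-v))(w-v)\,d\lambda$ for smooth $v,w\in\cB_R$;
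\item[(L2)] $\|DG(v)\xi\|_2\leq\kappa\|\dot\xi\|_2+C\|\xi\|_\infty$, with $C$ uniform on $W^{m,2}$-bounded sets;
\item[(L3)] $DG(v_k)\xi_k\wto DG(v)\xi$ if $v_k\wto v$ in $W^{m,2}$ and $\xi_k\wto\xi$ in $W^{1,2}$;
\item[(L4)] if $m=2$, then $\|\frac{d}{dt}G(v)\|_2\leq\kappa\|\ddot v\|_2+C'$ for a constant $C'$ and all smooth $v\in\cB_R$.
\end{itemize}
It is {\it non-degenerate} if moreover for every $z\in Z(\cH)\cap W^{m,2}$ the equation
\begin{equation}\label{e:lin}
\dot\xi=\bigl(dA(z)\xi\bigr)G(z)+A(z)DG(z)\xi
\end{equation}
has no non-zero solution $\xi\in W^{1,2}(S^1,z^*TM)$.
\end{definition}

Let $E_k$ be the space of $\RR^d$-valued trigonometric polynomials of degree at most $k$, and let $P_k$ be the $L^2$-projection to $E_k$. A functional has {\it finite rank} if it is of the form $F\circ P_k$ with $F\colon E_k\to\RR$ smooth. Its gradient is $\nabla F(P_kv)\in E_k$, so its orbits are smooth. Cutting off $F$ outside a large ball does not change it on loops in $M$ and makes it a functional of type (A).

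We now approximate a given delay Hamiltonian $\cH$. By \eqref{e:grad} it is $L$-Lipschitz for the $L^1$-norm. Hence
$$
\widehat\cH(v)=\inf_{w\in\cB_R}\bigl(\cH(w)+L\|v-w\|_1\bigr)
$$
is an $L$-Lipschitz extension of $\cH$ to $L^1$. Let $S_k\colon L^1\to E_k$ be convolution with the Fej\'er kernel. This operator is symmetric, commutes with $\frac d{dt}$, has norm $1$ on every $L^p$, and tends strongly to the identity on $C^0$ and on $L^2$. Let $F_k$ be a mollification of $\widehat\cH|_{E_k}$, and define the finite rank functional
$$
\cH_k=F_k\circ S_k .
$$
It is again $L$-Lipschitz for the $L^1$-norm, so its gradient $G_k$ satisfies
\begin{equation}\label{e:bound}
\|G_k(v)\|_\infty\leq L\quad\text{for all loops } v .
\end{equation}
Fix $R'\in(L,R)$, and let $\cC$ be the convex set of loops in $\cB_{R'}$ with values in the convex hull of $M$. Then $S_k\cC\subset\cC\cap E_k$, which is a compact subset of the interior of $\cB_R\cap E_k$ in $E_k$. On this interior $\cH$ is $C^1$ by (D2), and in the linearizable case it is $C^2$ by (L1) and (L3). We can therefore choose the mollification so fine that for all $v\in\cC$
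\begin{equation}\label{e:app1}
|\cH_k(v)-\cH(S_kv)|\leq\tfrac1k,\qquad \|G_k(v)-S_kG(S_kv)\|_{W^{1,2}}\leq\tfrac1k ,
\end{equation}
and in the linearizable case
\begin{equation}\label{e:app2}
\|DG_k(v)\xi-S_kDG(S_kv)S_k\xi\|_2\leq\tfrac1k\|\xi\|_2 .
\end{equation}

\begin{lemma}\label{le:comp}
For $k$ in an infinite subset of $\mathbb N$ let $v_k$ be contractible loops in $M$ with $\dot v_k=A(v_k)(G_k(v_k)+\eta_k)$, where $\|\eta_k\|_\infty\to0$. Then a subsequence converges in $W^{1,2}$ to some $z\in Z(\cH)$, and along it $\cH_k(v_k)\to\cH(z)$.
\end{lemma}

\begin{proof}
By \eqref{e:bound}, $v_k\in\cC$ for large $k$. A subsequence thus converges uniformly, and weakly in $W^{1,2}$, to a contractible loop $z\in\cC$ in $M$. Set $\Delta=\limsup\|\dot v_k-\dot z\|_2$. Then $S_kv_k\to z$ uniformly and $\limsup\|S_k\dot v_k-\dot z\|_2\leq\Delta$. By (D2) and \eqref{e:app1},
\begin{equation}\label{e:Gk}
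\limsup\|G_k(v_k)-G(z)\|_2\leq\kappa\Delta .
\end{equation}
Since $\dot v_k-\dot z\wto0$, it follows that
$$
\Delta^2+\|\dot z-A(z)G(z)\|_2^2=\limsup\|\dot v_k-A(z)G(z)\|_2^2\leq\kappa^2\Delta^2 .
$$
Hence $\Delta=0$ and $z\in Z(\cH)$. The last claim follows from \eqref{e:app1}.
\end{proof}

\begin{lemma}\label{le:nondeg}
If $\cH$ is non-degenerate and $Z(\cH)$ is finite, then for large $k$ the functional $\cH_k$ is non-degenerate and $\#Z(\cH_k)\leq\#Z(\cH)$.
\end{lemma}

\begin{proof}
The sets $Z(\cH_k)$ lie in $\cC$ and are uniformly bounded in $W^{m,2}$. For $m=2$ this follows by differentiating $\dot v=A(v)G_k(v)$, since \eqref{e:app1} and (L4) give $\|\ddot v\|_2\leq\kappa\|\ddot v\|_2+\mathrm{const}$.

Suppose that the lemma fails. By Lemma~\ref{le:comp} there are, along a subsequence, $v_k,w_k\in Z(\cH_k)$ converging to the same $z\in Z(\cH)\cap W^{m,2}$ such that either $v_k\neq w_k$, or $v_k=w_k$ is degenerate. In the first case let $\xi_k$ be a multiple of $w_k-v_k$, and in the second case a solution of the linearized equation. Normalize by $\|\xi_k\|_\infty=1$. With $v_k^\lambda=v_k+\lambda(w_k-v_k)\in\cC$ we have in both cases
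\begin{equation}\label{e:xik}
\dot\xi_k=\int_0^1\Bigl[\bigl(dA(v_k^\lambda)\xi_k\bigr)G_k(w_k)+A(v_k)DG_k(v_k^\lambda)\xi_k\Bigr]d\lambda .
\end{equation}
By \eqref{e:app2} and (L2), $\|\dot\xi_k\|_2\leq\kappa\|\dot\xi_k\|_2+\mathrm{const}$. So a subsequence of $\xi_k$ converges uniformly, and weakly in $W^{1,2}$, to some $\xi$ with $\|\xi\|_\infty=1$. As a limit of tangent vectors or of rescaled short chords of $M$, the field $\xi$ is tangent to $M$ along $z$. We have $G_k(w_k)\to G(z)$ in $L^2$ by \eqref{e:Gk}, and $DG_k(v_k^\lambda)\xi_k\wto DG(z)\xi$ for each $\lambda$ by \eqref{e:app2} and (L3). By dominated convergence the weak limit of \eqref{e:xik} is \eqref{e:lin}, a contradiction.
\end{proof}

\section{The product construction}\label{s:product}

Let $(B,\omega_B)$ be a closed symplectic manifold, and let $K\colon S^1\times M\times B\to\RR$ be smooth. An {\it averaged orbit} of $K$ is a pair $(v,y)$, where $y\in B$ and $v$ is a contractible $1$-periodic orbit of $K(\cdot,\cdot,y)$ on $M$, such that
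\begin{equation}\label{e:av}
\int_0^1d_yK(t,v(t),y)\,dt=0 .
\end{equation}
It is non-degenerate if the linearization of these two conditions has trivial kernel. If $[\omega]|_{\pi_2(M)}=0$, its action is the action of $v$ for $K(\cdot,\cdot,y)$. Write $W_\eps=(M\times B,\omega\oplus\eps^{-1}\omega_B)$.

\begin{lemma}\label{le:av}
{\rm(i)} Let $K_j\to K$ smoothly and $\eps_j\to0$. Every sequence of contractible $1$-periodic orbits of $K_j$ on $W_{\eps_j}$ has a subsequence converging to an averaged orbit of $K$. If $\omega$ and $\omega_B$ vanish on spheres, the actions converge as well.

{\rm(ii)} If all averaged orbits of $K$ are non-degenerate, then for small $\eps$ the contractible $1$-periodic orbits of $K$ on $W_\eps$ are non-degenerate and in bijection with the averaged orbits.
\end{lemma}

\begin{proof}
Hamilton's equations on $W_\eps$ are $\dot x=X_K^M$, $\dot y=\eps X_K^B$, where $X^M_K$ and $X^B_K$ are the partial Hamiltonian vector fields for $\omega$ and $\omega_B$. They are smooth in $\eps$ up to $\eps=0$. In local coordinates the time-one map is therefore
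$$(x,y)\mapsto\bigl(\varphi_\eps(x,y),\,y+\eps Y_\eps(x,y)\bigr)$$
with $\varphi_\eps,Y_\eps$ smooth up to $\eps=0$. Here $Y_0(x,y)$ is the integral of $X^B_K$ along the trajectory of $K(\cdot,\cdot,y)$ starting at $x$. For $\eps>0$ the (non-degenerate) fixed points are the (non-degenerate) zeros of $(\varphi_\eps-x,Y_\eps)$. For $\eps=0$ the (non-degenerate) zeros with contractible trajectory are the (non-degenerate) averaged orbits. The lemma now follows from compactness and the implicit function theorem. For the actions note that the $B$-component of an orbit has length $O(\eps)$, so it bounds a disk of $\eps^{-1}\omega_B$-area $O(\eps)$.
\end{proof}

Now let $\cF=F\circ P_k$ have finite rank, with $F$ compactly supported, and set $\nu=\dim E_k$. For $g\geq1$ take $B=(\Sigma_g)^\nu$. Adding perfect Morse functions on the factors and perturbing, we find a Morse function $f$ on $B$ with $(2g+2)^\nu$ critical points at distinct levels, of which at least $(2g)^\nu$ have index $\nu$. Let $\cS$ be a set of critical points of index $\nu$. Let $\phi$ be a Morse--Smale function on $M$, scaled so small that its $1$-periodic orbits are constant and non-degenerate.

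Fix a smooth function $\chi$ on $E_k\times E_k$ that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. For $y=(a,b)\in E_k\times E_k$ and $\rho\geq1$ put
$$
D(t,x,y)=\chi(y/\rho)\bigl(F(a)+b(t)\cdot x-\phi(x)\bigr).
$$
The bracket has bounded $y$-gradient and grows at most linearly in $y$. Hence $|\nabla_yD|\leq C_0$ for all $x\in M$, with $C_0$ independent of $\rho$. Fix $\rho>C_0$. By the Morse lemma, for every large $\Lambda$ there are disjoint charts $\{|y|<3\rho\}$ about the points $p\in\cS$ in which $\Lambda f=\Lambda f(p)-\langle a,b\rangle$. We insert $D$ into each of these charts, extend it by zero, and define
\begin{equation}\label{e:K}
K^\lambda(t,x,y)=\Lambda f(y)+\phi(x)+\lambda D(t,x,y),\qquad\lambda\in[0,1].
\end{equation}

\begin{lemma}\label{le:orbits}
The averaged orbits of $K^\lambda$ outside the charts are the points of $\Crit\phi\times(\Crit f\setminus\cS)$, and they are non-degenerate. Those in a chart satisfy $|y|\leq C_0$. For $\lambda=1$ the averaged orbits in each chart are in bijection with $Z(\cF)$, and they are non-degenerate if $\cF$ is.
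\end{lemma}

\begin{proof}
The first claim is clear. The gradient of $\langle a,b\rangle$ has norm $|y|$, so in a chart \eqref{e:av} forces $|y|\leq C_0<\rho$. For $|y|<\rho$ we have
$$K^1=\Lambda f(p)-\langle a,b\rangle+F(a)+b(t)\cdot x .$$
The equations for an averaged orbit therefore read
$$
\dot v=A(v)\,b,\qquad a=P_kv,\qquad b=\nabla F(a).
$$
Eliminating $a$ and $b$ gives \eqref{e:dde} for $\cF$, and the same elimination in the linearized system gives \eqref{e:lin}.
\end{proof}

\section{Delay equations}\label{s:examples}

In this section we show that the functionals (A), (B), (C) are linearizable delay Hamiltonians. For (B) and (C) it suffices to check \eqref{e:grad} on smooth loops, since (D2) then extends it to $\cB_R$ by approximating $v$ with $S_kv$.

\begin{example}[Lower order]
A functional of type (A) satisfies (D1) for large $R$. It satisfies (D2) and (L1)--(L3) with $\kappa=0$ and $m=1$, because $W^{1,2}$ embeds compactly into $C^0$. As an instance take
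\begin{equation}\label{e:sigma}
\cH(v)=\int_0^1K\bigl(t,v(\sigma_1(t)),\dots,v(\sigma_r(t))\bigr)\,dt ,
\end{equation}
where $K$ is a smooth function on $[0,1]\times M^r$, extended with compact support, and the $\sigma_i\colon[0,1]\to S^1$ are smooth with nowhere vanishing derivative. Then
$$
G(v)(s)=\sum_{i=1}^r\ \sum_{t\in\sigma_i^{-1}(s)}\frac{\nabla_iK\bigl(t,v(\sigma_1(t)),\dots,v(\sigma_r(t))\bigr)}{|\dot\sigma_i(t)|}
$$
is a bounded smooth map $C^0\to L^\infty$. The choice $\sigma_i(t)=t-\tau_i$ gives arbitrary constant delays, and integrating over the $\tau_i$ gives distributed delays. Smooth functions of finitely many such functionals are again of type (A).

The $j$-th step of the graph construction in \cite{AFS19}, and each of its reparametrized variants, is a diffeomorphism $v\mapsto(v\circ\sigma_1,\dots,v\circ\sigma_r)$ from the loop space to a space of paths in $M^r$, where $r=2^j$. It pulls back the action functional of $K$ to \eqref{e:action} with $\cH$ as in \eqref{e:sigma}, see \cite[\S\S3--5]{AFS19}. Its differential identifies the kernels of the Hessians, so the transversality assumed there implies non-degeneracy. Theorem~\ref{t:main} thus contains the main theorem of \cite{AFS19}.
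\end{example}

In the next two examples $p(t)$ and $q(t)$ denote $\nabla_1H$ and $\nabla_2H$ at $(t,v(t),v(t-\tau))$.

\begin{example}[Loop-dependent delay]
For $\tau=\int_0^1\theta(s,v(s))\,ds$ the gradient of \eqref{e:sd} is
\begin{equation}\label{e:GB}
G(v)(t)=p(t)+q(t+\tau)-\alpha\,\nabla\theta(t,v(t)),\qquad\alpha=\int_0^1q(s+\tau)\cdot\dot v(s)\,ds .
\end{equation}
Let $\kappa=\|\nabla_2H\|_\infty\|\nabla\theta\|_\infty<1$. Then $\|G(v)\|_\infty\leq\mathrm{const}+\kappa R$ on $\cB_R$, so (D1) holds for large $R$. Uniform convergence in $\cB_R$ implies weak convergence of the derivatives, hence convergence of $\alpha$ and of $G$. This gives (D2).

Take $m=2$. Since $\frac d{dt}G(v)$ is bounded on $\cB_R$, (L4) holds. Differentiating \eqref{e:GB} in direction $\xi$ gives (L1). The only term of $DG(v)\xi$ containing $\dot\xi$ is $-\langle q(\cdot+\tau),\dot\xi\rangle\nabla\theta$, and its norm is at most $\kappa\|\dot\xi\|_2$. The remaining terms are bounded by $C\|\xi\|_\infty$ and depend continuously on $(v,\xi)\in C^1\times C^0$. This proves (L2) and (L3).
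\end{example}

\begin{example}[State-dependent delay]
Let $\tau=\theta(v(t))$, and choose $h>0$ with $\|\nabla_iH\|_\infty\leq h$ and $h\|\nabla\theta\|_\infty\leq\frac19$. Take $R=3h$, $\kappa=\frac23$ and $m=2$. For $v\in\cB_R$ the map $\sigma(t)=t-\theta(v(t))$ satisfies $\frac23\leq\dot\sigma\leq\frac43$. Composition with $\sigma$ or $\sigma^{-1}$ therefore has norm at most $\frac54$ on $L^2$. If $v_k\to v$ uniformly in $\cB_R$, these composition operators converge strongly, as one checks on continuous functions. The gradient is
\begin{equation}\label{e:GC}
G(v)=p+\frac{q}{\dot\sigma}\circ\sigma^{-1}-\bigl(q\cdot(\dot v\circ\sigma)\bigr)\nabla\theta(v),\qquad\dot\sigma=1-\nabla\theta(v)\cdot\dot v .
\end{equation}
Thus $\|G(v)\|_\infty\leq(1+\frac32+\frac13)h<R$. Estimating the last two terms of \eqref{e:GC} gives (D2) with the constant $\frac54(\frac94+1)\frac19<\kappa$. Up to terms that are bounded on $\cB_R$, the derivative $\frac d{dt}G(v)$ equals
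$$
\frac{(\nabla\theta\cdot\ddot v)\,q}{\dot\sigma^3}\circ\sigma^{-1}-\dot\sigma\,\bigl(q\cdot(\ddot v\circ\sigma)\bigr)\nabla\theta .
$$
Hence (L4) holds, since $\frac54(\frac{27}8+\frac43)\frac19<\kappa$. Finally, differentiating \eqref{e:GC} in direction $\xi$ gives (L1) with
$$
DG(v)\xi=\frac{(\nabla\theta\cdot\dot\xi)\,q}{\dot\sigma^2}\circ\sigma^{-1}-\bigl(q\cdot(\dot\xi\circ\sigma)\bigr)\nabla\theta+\cdots .
$$
The omitted terms are linear in $\xi$, do not contain $\dot\xi$, and are affine in $\ddot v$. Their coefficients are bounded continuous functions of $t$ and of values of $v$ and $\dot v$, so their norm is at most $C(1+\|\ddot v\|_2)\|\xi\|_\infty$. This proves (L2). In the situation of (L3), $v_k$ and $\sigma_k^{\pm1}$ converge in $C^1$ and $\xi_k$ converges in $C^0$. Each term of $DG(v_k)\xi_k$ is then a product of uniformly convergent factors and at most one weakly convergent factor, and (L3) follows.
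\end{example}

\section{Proof of the Arnold conjectures for delay equations}\label{s:proof}

We may assume that $Z=Z(\cH)$ is finite. By Lemma~\ref{le:nondeg} it suffices to prove (ii) and (iii) for a non-degenerate functional $\cF$ of finite rank. The existence statement then follows as well: if $Z$ were empty, then by Lemma~\ref{le:comp} so would be $Z(\cH_k)$ for large $k$, contradicting (ii) for $\cF=\cH_k$.

\head{Proof of (ii).}
Bai and Xu proved that a non-degenerate Hamiltonian function on a closed symplectic manifold $W$ has at least $\fb(W)$ orbits of period $1$, see \cite[Theorem~A]{BX22}. The orbits they count are the contractible ones \cite[Theorem~B]{BX22}. Only these need to be non-degenerate, since a small perturbation does not change their number.

We apply this to $K^1$ on $W_\eps$ with $\#\cS=(2g)^\nu$. Since $\pi_2(B)=0$, the manifolds $M$ and $W_\eps$ have the same $N$. Since $H_*(B;\ZZ)$ is free, $H_{j+\nu}(W_\eps;\ZZ)$ contains $(2g)^\nu$ copies of $H_j(M;\ZZ)$ as a direct summand. The minimal number of generators of a finite abelian group $T$ is $\max_p\dim_{\mathbb F_p}T/pT$. It follows that $\fb(W_\eps)\geq(2g)^\nu\,\fb(M)$. Lemmas~\ref{le:av} and~\ref{le:orbits} now give
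$$
(2g)^\nu\,\#Z(\cF)+\bigl((2g+2)^\nu-(2g)^\nu\bigr)\,\#\Crit\phi\;\geq\;(2g)^\nu\,\fb(M).
$$
Neither $\nu$ nor $\phi$ depends on $g$. Dividing by $(2g)^\nu$ and letting $g\to\infty$ we obtain $\#Z(\cF)\geq\fb(M)$. \qed

\medskip
With the rational Arnold conjecture \cite{FO99,LT98} in place of \cite{BX22}, the same proof gives the bound $\dim H_*(M;\QQ)$ and the existence statement.

\head{Proof of (iii).}
Let $\pi=\pi_1(M)$. We use Damian's theorem \cite[Theorem~2.2]{Da02} in the form given in \cite[\S4.3]{DG16}: a finite based free $\ZZ[\pi]$-complex that is simple homotopy equivalent to the Morse complex of $M$ over $\ZZ[\pi]$ has rank at least $\must(M)$.

In Section~\ref{s:product} take $g=1$ and $\cS=\{p\}$, and normalize $f(p)=0$. In the chart, $K^\lambda$ does not depend on $\Lambda$. So the averaged orbits in the chart have action in $[-c+1,c-1]$ for some $c$ independent of $\lambda$ and $\Lambda$. For large $\Lambda$ the other averaged orbits have action outside $[-c-1,c+1]$. By Lemma~\ref{le:av}, for small $\eps$ the values $\pm c$ are not critical for any $K^\lambda$ on $W_\eps$, and $K^1$ has exactly $\#Z(\cF)$ contractible orbits with action in $(-c,c)$.

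The symplectic form and the Chern class of $W_\eps$ vanish on spheres. For regular Floer data let $C(K)$ be the Floer complex of contractible orbits in the action window $(-c,c)$, lifted to $\widetilde M\times B$. This is a $\ZZ$-graded free $\ZZ[\pi]$-complex with one basis element for each orbit. The generators of $C(K^0)$ are the points of $\Crit\phi\times\{p\}$. For a split almost complex structure, the $B$-component of a Floer cylinder between two of them has zero energy and is constant. Up to a shift of degree, $C(K^0)$ is thus the Floer complex of $\phi$, which for small $\phi$ is a Morse complex of $M$, see \cite{Fl89}.

It remains to show that $C(K^0)$ and $C(K^1)$ are simple homotopy equivalent. We use the filtration argument of \cite{AK18,PB21}. Perturb the path $K^\lambda$ slightly, with fixed ends, so that its contractible orbits have only birth-death degeneracies. Then each member $K$ of the path has finitely many contractible orbits. Since $[0,1]$ is connected, it suffices to compare $C(K')$ and $C(K'')$ for regular data $K',K''$ close to one such $K$, with almost complex structures close to a fixed one.

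Cut $(-c,c)$ at regular values into intervals that contain at most one critical value of $K$ each. This filters both complexes, and the continuation map of a small homotopy preserves the filtrations. A Floer or continuation cylinder between orbits in the same interval has arbitrarily small energy. By compactness it stays close to a single orbit of $K$. Hence, for suitable lifts of the generators, the induced map on each quotient of the filtration is a sum of continuation maps between local Floer complexes over $\ZZ$, tensored with $\ZZ[\pi]$. These maps are homotopy equivalences by the invariance of local Floer homology \cite{Fl89}, and they are simple because the Whitehead group of the trivial group vanishes. By additivity of torsion, $C(K')\to C(K'')$ is a simple homotopy equivalence. \qed

\head{Proof of (i).}
Let $c_1,\dots,c_r$ be the values of $\cA_\cH$ on $Z$. We show that $r\geq2n+1$. The topological input is the following version of \cite[Corollary~4.2]{RO99}.

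\begin{lemma}\label{le:cat}
Let $[\omega]|_{\pi_2(M)}=0$, and let $X\to M$ be a map of non-zero degree from a closed oriented $2n$-manifold. If $X$ is covered by $r$ open sets on each of which the map lifts to $\widetilde M$, then $r\geq2n+1$.
\end{lemma}

\begin{proof}
The class $[\omega]$ is pulled back from the classifying space of $\pi=\pi_1(M)$. The induced principal $\pi$-bundle over $X$ is trivial on $r$ open sets that cover $X$. Using a partition of unity, its classifying map factors through $(\pi*\dots*\pi)/\pi$, with $r$ factors in the join. This complex has dimension $r-1$. Since $[\omega]^n$ pulls back non-trivially to $X$, we get $r-1\geq2n$.
\end{proof}

Let $\cW$ be the component of the constant maps in $W^{1,4}(S^2,M)$. View $\RR\times S^1$ as $S^2$ minus two points, write $u(s)=u(s,\cdot)$, and set $\ev(u)=u(0,0)$. Let $\cF_s(v)=F(s,P_jv)$, where $F$ is smooth and vanishes for large $|s|$. Denote by $\cM\subset\cW$ the set of solutions of
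\begin{equation}\label{e:floer}
\partial_su+J(u)\partial_tu=\Pi(u)\,\nabla\cF_s(u(s)).
\end{equation}
Along a solution,
\begin{equation}\label{e:energy}
\tfrac d{ds}\,\cA_{\cF_s}(u(s))=-\|\partial_su(s)\|_2^2-(\partial_s\cF_s)(u(s)),
\end{equation}
and $\cA_{\cF_s}(u(s))\to0$ as $s\to\pm\infty$. The next lemma adapts \cite{Ho88}.

\begin{lemma}\label{le:hofer}
Every neighbourhood of $\cM$ in $\cW$ contains a closed oriented $2n$-manifold $X$ such that $\ev\colon X\to M$ has degree $\pm1$.
\end{lemma}

\begin{proof}
Multiply the right hand side of \eqref{e:floer} by $\lambda\in[0,1]$. This defines a smooth section $\Theta$ of the bundle of $(0,1)$-forms of class $L^4$ over $[0,1]\times\cW$. The right hand side is smooth in $u\in C^0$. Hence the linearization in $u$ is a complex linear Cauchy--Riemann operator plus a compact operator. It is therefore Fredholm of index $2n$, with canonically oriented determinant line. For $\lambda=0$ the zeros are the constant maps, and they are regular.

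The zero set of $\Theta$ is compact. Indeed, the right hand side is $\Pi(u)\,b(s)(t)$ with $b(s)=\lambda\nabla F(s,P_ju(s))\in E_j$. The function $b$ is at least as regular as $u$, so solutions are smooth. Moreover $b$ is uniformly bounded, has fixed compact support, and satisfies $|b'|\leq C(1+\|du\|_\infty)$. By \eqref{e:energy} the energy is uniformly bounded. If $\|du\|_\infty$ were unbounded, rescaling at maxima of $|du|$ would make the right hand side tend to zero in $C^1$ and would produce a non-constant $J$-holomorphic sphere. This is impossible. Elliptic bootstrapping now gives compactness, see \cite[\S4.2 and Appendix~B]{MS12}.

Choose finitely many smooth sections $\Theta_i$ that vanish near $\lambda=0$ and span the cokernels along $\Theta^{-1}(0)$. Near $\Theta^{-1}(0)\times\{0\}$, the solutions $(\lambda,u,a)$ of $\Theta=\sum a_i\Theta_i$ form an oriented manifold of finite dimension. In a compact neighbourhood of $\Theta^{-1}(0)\times\{0\}$ in this manifold, the fibre over a small generic $a$ is a compact oriented cobordism from $M$ to the required $X$.
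\end{proof}

Since $\cH_k$ approximates $\cH$ only on $\cC$, we have no Palais--Smale estimate that is uniform in $k$. We compensate for this by switching a bump functional on slowly and off quickly. Perturbations that are constant near the orbits were used for Lusternik--Schnirelmann estimates by Howard \cite{How12}.

\medskip\noindent{\it Step 1: Choices independent of $k$.}
Choose $\delta>0$ below the injectivity radius of $M$ such that any two distinct lifts $\tilde z,\tilde z'$ to $\widetilde M$ of loops in $Z$ satisfy
\begin{equation}\label{e:sep}
\int_0^1\dist\bigl(\tilde z(t),\tilde z'(t)\bigr)\,dt>3\delta .
\end{equation}
Call two loops {\it close} if their $C^0$-distance is less than $\delta$. Put $e=L\diam M+1$, choose $\ell>0$ with $e\ell<\delta^2$, and set $R_1=L+1+\sqrt{2e/\ell}$.

The loops $v$ in $M$ with $\|\dot v\|_2\leq R_1$ that are not close to a loop in $Z$ form a $C^0$-compact set $Y$ disjoint from $Z$. For large $j$ the compact sets $P_jY$ and $P_jZ$ are disjoint. Hence there is a finite rank functional $\Gamma$ with bounded gradient and values in $[0,1]$ that equals $1$ on $Y$ and vanishes on a $C^0$-open neighbourhood $O$ of $Z$.

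By Lemma~\ref{le:comp} there is $\eps_0>0$ such that for all large $k$ and all $\eps\in[0,\eps_0]$ the set $Z(\cH_k-\eps\Gamma)$ lies in $O$, and hence in $Z(\cH_k)$. We may assume that $r\eps_0\leq1$ and $\eps_0\|\nabla\Gamma\|_\infty\leq1$. Set $\gamma=\eps_0/13$.

\medskip\noindent{\it Step 2: The family $\cF_s$.}
By Lemma~\ref{le:comp} again, we can fix $k$ so large that these sets lie in the $W^{1,2}$-open set of contractible loops
$$
V=\bigl\{v\in O:\ |\cA_{\cH_k}(v)-c_i|<\gamma\text{ for some } i\bigr\}.
$$
There is $\eta>0$ such that for all contractible $v\notin V$ and all $\eps\in[0,\eps_0]$
\begin{equation}\label{e:PS}
\bigl\|\dot v-A(v)\bigl(G_k(v)-\eps\nabla\Gamma(v)\bigr)\bigr\|_2\geq\eta .
\end{equation}
Indeed, a sequence along which this norm tends to zero is bounded in $W^{1,2}$. A subsequence converges uniformly and then, the rank being finite, in $W^{1,2}$ to an orbit.

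Put $T=e/\eta^2$. Choose intervals $I_1<\dots<I_r$ of length $\ell$ in an interval $[0,s_*]$ such that the $r+1$ complementary gaps are longer than $T$. If the gaps are long enough, there is a smooth function $\eps\colon\RR\to[0,\eps_0]$ supported in $[0,s_*]$, with total increase at most $r\eps_0$, such that
$$
\eps'\leq\frac\gamma T\ \text{ everywhere},\qquad\eps'=-\frac{\eps_0}{2\ell}\ \text{ on each } I_i .
$$
Let $\beta$ be a compactly supported smooth function that increases from $0$ to $1$, equals $1$ on $[0,s_*]$, and then decreases to $0$. Define
$$\cF_s=\beta(s)\cH_k-\eps(s)\Gamma .$$
The oscillation of $\cH_k$ on loops in $M$ is at most $L\diam M$. So by \eqref{e:energy} every $u\in\cM$ satisfies
\begin{equation}\label{e:e}
\int_\RR\|\partial_su(s)\|_2^2\,ds\leq e .
\end{equation}

\medskip\noindent{\it Step 3: An open cover of $\cM$.}
Let $\cU_i\subset\cW$ be the open set of those $u$ for which $\int_{I_i\times S^1}|\partial_su|<\delta$ and $u(s)$ is close to a loop in $Z$ for some $s\in I_i$. We claim that $\cU_1,\dots,\cU_r$ cover $\cM$.

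Suppose that $u\in\cM$ lies in none of them. The integral condition holds by \eqref{e:e} and $e\ell<\delta^2$. So for $s\in I_i$ the loop $u(s)$ is not close to a loop in $Z$. On at least half of $I_i$ we have $\|\partial_su(s)\|_2^2\leq2e/\ell$. There $\|\partial_tu(s)\|_2\leq R_1$ by \eqref{e:floer}, and thus $\Gamma(u(s))=1$.

By \eqref{e:PS} and \eqref{e:e}, the set of $s\in[0,s_*]$ with $u(s)\notin V$ has measure at most $T$. We can therefore pick $s_0<\dots<s_r$, one in each gap, with $u(s_i)\in V$. Since $\Gamma$ vanishes on $V$, \eqref{e:energy} gives
\begin{align*}
\cA_{\cH_k}(u(s_i))-\cA_{\cH_k}(u(s_{i-1}))&\leq\int_{s_{i-1}}^{s_i}\eps'(s)\,\Gamma(u(s))\,ds\\
&\leq\frac\gamma T\cdot T-\frac{\eps_0}{2\ell}\cdot\frac\ell2\;<\;-2\gamma .
\end{align*}
We have found $r+1$ numbers at mutual distance greater than $2\gamma$, each within $\gamma$ of one of $c_1,\dots,c_r$. This contradiction proves the claim.

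\medskip\noindent{\it Step 4: Lifting.}
Fix a lift $\tilde z$ of each $z\in Z$. Given $u\in\cU_i$, choose $s\in I_i$ and $z\in Z$ close to $u(s)$, and let $\tilde u\colon S^2\to\widetilde M$ be the lift of $u$ for which $\tilde u(s)$ is close to $\tilde z$. For another choice $(s',z')$, the loop $\tilde u(s')$ is close to some lift of $z'$. By the integral condition and \eqref{e:sep}, this lift is $\tilde z$. So $\tilde u$ does not depend on the choices, and it is therefore continuous in $u$. Hence $\ev$ lifts to $\widetilde M$ on each $\cU_i$. Lemma~\ref{le:hofer}, applied to $\cU_1\cup\dots\cup\cU_r$, and Lemma~\ref{le:cat} yield $r\geq2n+1$. \qed

\section{Optimality}\label{s:sharp}

\noindent{\bf Proof of Theorem~\ref{t:sharp}\,(i).}
A closed connected manifold has a smooth function with $\dim M+1$ critical points \cite{Ta68}. A small multiple of it has no further $1$-periodic orbits.

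For the second claim let $\Phi(x,y)=Q(y)-f(x,y)$ on $M\times\RR^l$ realize $\must(M)$, where $df$ is bounded and $Q=\frac12\sum\varsigma_jy_j^2$ with $\varsigma_j=\pm1$. We realize the variables $y_j$ as Fourier modes of small loops. Let $\mathcal E\to M$ be the bundle whose fibre $\mathcal E_x$ consists of the $W^{1,2}$-loops in $T_xM$ with mean zero. It carries the non-degenerate symmetric form $q_x(\xi,\xi')=\langle J\dot\xi,\xi'\rangle$.

The columns $V_1,\dots,V_d$ of $\Pi(x)$ satisfy $\sum|V_i|^2=2n$. Choose pairwise distinct non-zero integers $k_{ij}$ of sign $-\varsigma_j$, and define sections of $\mathcal E$ by
$$
\zeta_j(x)(t)=\sum_{i=1}^d\frac{e^{2\pi k_{ij}tJ(x)}\,V_i(x)}{\sqrt{4\pi n|k_{ij}|}},\qquad e_j=\varsigma_jJ\dot\zeta_j .
$$
Then $q_x(\zeta_j,\zeta_{j'})=\varsigma_j\delta_{jj'}$. Every $\xi\in\mathcal E_x$ thus splits as $\xi=\sum y_j\zeta_j+\xi^\perp$, where $y_j=\langle e_j(x),\xi\rangle$ and $\xi^\perp$ is $q_x$-orthogonal to the $\zeta_j$. The form $q_x$ is non-degenerate on this orthogonal complement.

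Extend $f$ and the $e_j$ to $x\in\RR^d$ by the nearest point projection and a cut-off. Writing $\hat v=\int_0^1v\,dt$, define the finite rank functional
$$
\cH^\eps(v)=\eps^2f\bigl(\hat v,\ \eps^{-1}\langle e_1(\hat v),v\rangle,\dots,\eps^{-1}\langle e_l(\hat v),v\rangle\bigr).
$$
On loops in $M$ its gradient is a trigonometric polynomial of fixed degree and of size $O(\eps)$. So every $1$-periodic orbit satisfies $\|\dot v\|_{C^1}=O(\eps)$. In the tubular neighbourhood of the constant loops given by the exponential map, it is of the form $v=\exp_x(\eps\xi)$, with $(x,\xi)$ in a compact subset of $\mathcal E$ independent of $\eps$.

Consider $\eps^{-2}\cA_{\cH^\eps}$ in the coordinates $(x,\xi)$, computed with small filling disks. The area term is the integral over $\xi$ of a one-form on $T_xM$ that is smooth in $(x,\eps)$ up to $\eps=0$. Since $e_j$ has mean zero, $\eps^{-1}\langle e_j(\hat v),v\rangle=\langle e_j(\hat v),\eps^{-1}(v-x)\rangle$ is smooth up to $\eps=0$ as well. Hence this functional and its $L^2$-gradient extend smoothly to $\eps=0$, where the functional equals
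$$
\tfrac12q_x(\xi,\xi)-f(x,y)=\Phi(x,y)+\tfrac12q_x(\xi^\perp,\xi^\perp).
$$
The critical points of the limit are given by $\xi^\perp=0$ and $(x,y)\in\Crit\Phi$. Their Hessians are Fredholm operators $W^{1,2}\to L^2$ of index zero with trivial kernel. By compactness and the implicit function theorem, $\cH^\eps$ has for small $\eps$ exactly $\must(M)$ orbits, all non-degenerate. \qed

\head{Proof of Theorem~\ref{t:sharp}\,(ii).}
Fix a small $\delta>0$. Take a Darboux chart with values in $(\mathbb C^n,\omega_0)$ in which $J$ is standard at the origin, and a small $r>0$. Let $I$ be a radial function supported in $\{|x|<2r\}$, with $|\nabla I|\leq(1+2\delta)r$ in the chart, that equals $\frac12|x|^2$ up to a constant on the shell $\bigl||x|-r\bigr|\leq\delta r$. On the shell, $X_I(x)=-ix$. Let $\psi$ be a radial function supported in the shell, with values in $[0,1]$, that equals $1$ on the sphere $|x|=r$. For large $\nu$ define $U\colon M\times M\to\RR$ by
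$$
U(x,y)=\frac1\nu\,\psi(x)\psi(y)\,\sin\Bigl(\nu\,\frac{\omega_0(x,y)}{|x|\,|y|}\Bigr).
$$
This function vanishes on the diagonal and is invariant under the flow of $I$ acting on both variables. Thus $c:=d_1U(X_I)=-d_2U(X_I)$. Differentiating shows that $|c|\leq1$, and that $c(x,x)=1$ if $|x|=r$.

Let $\phi$ be a Morse function whose critical points all lie on the sphere $|x|=r$; this can be arranged by a diffeomorphism of $M$. Scale $\phi$ so that its time-one map has no other fixed points. Choose a smooth $\beta\colon S^1\to\RR$ that vanishes on $[0,\delta]$, with $\|\dot\beta\|_2=1$ and $\|\dot\beta\|_\infty\leq1+\delta$. Choose a smooth $\gamma$ supported in $[0,\delta]$ with integral $1$. Set
$$
H(t,x,y)=\gamma(t)\phi(x)+\dot\beta(t)\bigl(I(x)+U(x,y)\bigr),\qquad\theta(t,x)=1+\dot\beta(t)I(x).
$$
We extend $\phi$, $I$, $U$ to $\RR^d$ by the nearest point projection and a cut-off, in a tube on which the projection has derivative at most $1+\delta$. The tube does not depend on $r$ and $\nu$, while $|I|=O(r^2)$ and $|U|\leq1/\nu$. For $r$ small and then $\nu$ large we therefore have $\theta>0$ and
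$$\|\nabla\theta\|_\infty\leq(1+O(\delta))\,r,\qquad\|\nabla_2H\|_\infty\leq(1+O(\delta))/r .$$
The product is less than $1+\eps$ if $\delta$ is small.

Suppose that $v$ is a $1$-periodic solution of \eqref{e:dde}, with $G$ given by \eqref{e:GB}. Its delay is $\tau=1+s$, where $s=\int_0^1\dot\beta\,I(v)\,dt$. Write $c(t)=c(v(t),v(t-s))$. Since $A$ is skew-symmetric,
$$
\tfrac d{dt}I(v(t))=\gamma(t)\,dI(X_\phi)-\dot\beta(t)c(t)+\dot\beta(t+s)c(t+s).
$$
Integrating by parts and using $\beta\gamma=0$ we get
$$
s=\int_0^1\dot\beta(t)\,c(t)\,\bigl(\beta(t)-\beta(t-s)\bigr)\,dt ,
$$
and hence $|s|\leq\|\beta-\beta(\cdot-s)\|_2$. For $s\neq0$, Parseval's identity shows that this norm is strictly less than $|s|\,\|\dot\beta\|_2=|s|$. Therefore $s=0$.

Since $U$ vanishes on the diagonal, the equation now reduces to
$$
\dot v=\gamma\,X_\phi(v)+(1-\alpha)\,\dot\beta\,X_I(v).
$$
As $\beta(\delta)=\beta(1)$, we have $v(\delta)=v(1)=v(0)$. So $v(0)$ is fixed by the time-one map of $\phi$ and is a critical point of $\phi$. It follows that $v$ stays on the sphere $|x|=r$, where $c(v,v)=1$. The definition of $\alpha$ in \eqref{e:GB} then gives
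$$
\alpha=\int_0^1\dot\beta\;d_2U(v,v)\,\dot v\,dt=-(1-\alpha)\,\|\dot\beta\|_2^2=\alpha-1 ,
$$
a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{AK18} M.~Abouzaid and T.~Kragh, Simple homotopy equivalence of nearby Lagrangians, {\it Acta Math.} 220 (2018), 207--237.

\bibitem{AFS19} P.~Albers, U.~Frauenfelder and F.~Schlenk, An iterated graph construction and periodic orbits of Hamiltonian delay equations, {\it J. Differential Equations} 266 (2019), 2466--2492.

\bibitem{AFS20} P.~Albers, U.~Frauenfelder and F.~Schlenk, Hamiltonian delay equations -- examples and a lower bound for the number of periodic solutions, {\it Adv. Math.} 373 (2020), 107319.

\bibitem{BSWX26} S.~Bai, E.~Shelukhin, Y.~Wang and G.~Xu, A proof of the Arnold--Givental conjecture, arXiv:2608.27242.

\bibitem{BX22} S.~Bai and G.~Xu, Arnold conjecture over integers, arXiv:2209.08599.

\bibitem{Da02} M.~Damian, On the stable Morse number of a closed manifold, {\it Bull. London Math. Soc.} 34 (2002), 420--430.

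\bibitem{DG16} G.~Dimitroglou Rizell and R.~Golovko, The number of Hamiltonian fixed points on symplectically aspherical manifolds, arXiv:1609.04776.

\bibitem{Fl89} A.~Floer, Symplectic fixed points and holomorphic spheres, {\it Comm. Math. Phys.} 120 (1989), 575--611.

\bibitem{FOOO17} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, Antisymplectic involution and Floer cohomology, {\it Geom. Topol.} 21 (2017), 1--106.

\bibitem{FO99} K.~Fukaya and K.~Ono, Arnold conjecture and Gromov--Witten invariant, {\it Topology} 38 (1999), 933--1048.

\bibitem{Ho88} H.~Hofer, Lusternik--Schnirelman theory for Lagrangian intersections, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988), 465--499.

\bibitem{How12} W.~Howard, Action selectors and the fixed point set of a Hamiltonian diffeomorphism, preprint, 2012.

\bibitem{JY26} H.~Jiao and H.~Yuan, Hamiltonian diffeomorphisms with one or two fixed points, arXiv:2612.09909.

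\bibitem{LT98} G.~Liu and G.~Tian, Floer homology and Arnold conjecture, {\it J. Differential Geom.} 49 (1998), 1--74.

\bibitem{MS12} D.~McDuff and D.~Salamon, {\it $J$-holomorphic curves and symplectic topology}, second edition, AMS, 2012.

\bibitem{OAI26} OpenAI, Sharpness of the cyclic integral Floer bound below the stable Morse number, preprint, 2026, github.com/openai/math.

\bibitem{PB21} S.~P\"oder Balkest\aa hl, Simple homotopy type of the Hamiltonian Floer complex, arXiv:2110.10592.

\bibitem{RO99} Yu.~Rudyak and J.~Oprea, On the Lusternik--Schnirelmann category of symplectic manifolds and the Arnold conjecture, {\it Math. Z.} 230 (1999), 673--678.

\bibitem{Ta68} F.~Takens, The minimal number of critical points of a function on a compact manifold and the Lusternik--Schnirelman category, {\it Invent. Math.} 6 (1968), 197--244.

\end{thebibliography}

\end{document}
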